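\documentclass[11pt,notitlepage,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathptmx,geometry,cite,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bc}{\R^N\setminus\overline{B}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the solution formula for higher-order fractional Dirichlet problems on balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abatangelo, Jarohs, and Salda\~na solved the nonhomogeneous Dirichlet problem for $\Ds$, $s>0$, in a ball by means of a Green function, a Poisson kernel, and a family of boundary kernels. We give a short proof of their theorem. The identities that characterize the first two kernels are holomorphic in $s$, so they follow from the classical case of small $s$. The identity for the boundary kernels is then obtained by differentiating the one for the Poisson kernel. No polyharmonic theory is needed. We also derive the associated representation formula, under a weaker hypothesis, by mollification.
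\end{abstract}

\section{Introduction}

Closed formulas for Dirichlet problems in the unit ball $B\subset\R^N$ were found by Boggio \cite{B1905} and Edenhofer \cite{E1,E2} for integer powers of the Laplacian, and by M.~Riesz \cite{R38} for powers between $0$ and $1$, see also \cite{BGR61,L72,B16}. In \cite{AJS}, Abatangelo, Jarohs, and Salda\~na obtained one formula that covers all positive powers. The purpose of this paper is to show that their result is a quick consequence of the formulas of Riesz.

Throughout, $N\in\N$, $m\in\N_0$, $\sigma\in(0,1]$, and $s=m+\sigma$. The pointwise meaning of $\Ds u$ is $(-\Delta)^m(-\Delta)^\sigma u$, where, if $\sigma<1$,
\begin{equation}\label{frac}
(-\Delta)^\sigma u(x)=\frac{c_{N,\sigma}}{2}\int_{\R^N}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{N+2\sigma}}\,dy,
\end{equation}
and $c_{N,\sigma}>0$ is such that the Fourier symbol is $|\xi|^{2\sigma}$. Here $u$ is taken in the space $\cL^1_\sigma$ of functions for which $(1+|x|)^{-N-2\sigma}u$ is integrable.

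Set $\delta(x):=(1-|x|^2)_+$ and $\omega_N:=|\partial B|$. The boundary conditions in \cite{AJS} are expressed through the traces
\begin{equation}\label{trace}
D^kv(\theta):=\frac{(-1)^k}{k!}\lim_{t\to1^-}\partial_t^k\big[v(\sqrt t\,\theta)\big],\qquad D^{k+\sigma-1}u:=D^k(\delta^{1-\sigma}u),\qquad k\in\N_0,\ \theta\in\partial B.
\end{equation}
For $x\in B$, the \emph{Green function}, the \emph{Poisson kernel}, and the \emph{Edenhofer kernels} are
\begin{align}
G_s(x,y)&:=k_{N,s}|x-y|^{2s-N}\int_0^{\frac{\delta(x)\delta(y)}{|x-y|^2}}\frac{\tau^{s-1}}{(1+\tau)^{N/2}}\,d\tau,&& y\neq x,\label{green}\\
\Gamma_s(x,y)&:=\frac{2\sin(\pi s)}{\pi\omega_N}\,\frac{\delta(x)^s}{(|y|^2-1)^s\,|x-y|^N},&& |y|>1,\label{PK}\\
E_{k,s}(x,\theta)&:=\frac{\delta(x)^s}{\omega_N}\,D^{m-k}\zeta_x(\theta),&&\theta\in\partial B,\ 0\le k\le m,\label{EK}
\end{align}
where $k_{N,s}:=2^{1-2s}\omega_N^{-1}\Gamma(s)^{-2}$ and $\zeta_x(y):=|y|^{N-2}|x-y|^{-N}$. All kernels are set to zero for $x\notin B$. By Euler's reflection formula, the constant in \eqref{PK} is the constant $(-1)^m\gamma_{N,\sigma}$ of \cite{AJS}; it vanishes if $s\in\N$. The main result is the following, which is \cite[Theorem 1.4]{AJS}.

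\begin{thm}[Explicit solution]\label{main}
Fix $\alpha\in(0,1]$ with $2s+\alpha\notin\N$ and $r>1$. Suppose that $f\in C^\alpha(\overline B)$, that $h\in\cL^1_\sigma$ vanishes in $B_r$, and that $g_k\in C^{m-k,0}(\partial B)$ for $0\le k\le m$. Then
\begin{equation}\label{u}
u(x):=\int_BG_s(x,y)f(y)\,dy+\int_{\Bc}\Gamma_s(x,y)h(y)\,dy+\sum_{k=0}^m\int_{\partial B}E_{k,s}(x,\theta)g_k(\theta)\,d\theta+h(x)
\end{equation}
satisfies $u\in C^{2s+\alpha}(B)$, $\delta^{1-\sigma}u\in C^{m,0}(\overline B)$, and
\[
\Ds u=f\ \text{ in }B,\qquad u=h\ \text{ in }\Bc,\qquad D^{k+\sigma-1}u=g_k\ \text{ on }\partial B\quad(0\le k\le m).
\]
\end{thm}

The only earlier proof known to us is the original one (see \cite{S18} for a survey). It rests on three substantial results: Boggio's formula for all $s>0$, the $s$-harmonicity of the Martin kernels \cite{AJSb}, and Edenhofer's solution of the polyharmonic problem. These are combined with an Almansi decomposition and with an induction for $\Gamma_s$ that starts from the formula of Riesz. Boggio's formula for all $s>0$ was itself proved in \cite{AJSb} through a recurrence for $\Delta G_s$, and by Dipierro and Grunau \cite{DG} through M\"obius covariance and hypergeometric series.

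We use none of these results except that of Riesz. After testing with $\phi\in C_c^\infty(B)$, the equation for $u$ amounts to three identities for $\Ds\phi$, one for each type of kernel. Those for $G_s$ and $\Gamma_s$ are holomorphic in $s$, and therefore pass from $s<\frac12$ to all $s>0$. The identity for $\Gamma_s$ shows that $y\mapsto\int_B\delta(x)^s\zeta_x(y)\Ds\phi(x)\,dx$ vanishes to order $s>m$ as $|y|\to1^+$, and this is precisely the identity for the kernels $E_{k,s}$. To verify the boundary conditions, we subtract Taylor polynomials from the data.

The formula \eqref{u} also has a converse.

\begin{thm}[Integral representation formula]\label{rep}
Let $\alpha$ and $r$ be as above, and let $u\in\cL^1_\sigma\cap C^{2s+\alpha}(B)$ vanish in $B_r\setminus\overline B$. If $\delta^{1-\sigma}u\in C^{m,0}(\overline B)$ and $\Ds u\in C^\alpha(\overline B)$, then \eqref{u} holds in $B$ with $f=\Ds u$, $h=u\chi_{\Bc}$, and $g_k=D^{k+\sigma-1}u$.
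\end{thm}

In \cite[Theorem 1.5]{AJS} this is shown under the stronger assumption $\delta^{1-\sigma}u\in C^{m+\alpha}(\overline B)$, with the help of Grubb's boundary regularity theory \cite{G15}. Here a mollification suffices. For uniqueness theorems of this kind with $s\in\N$, see \cite{HK93}. We also recover \cite[Theorem 1.1]{AJS}.

\begin{cor}[Poisson kernel]\label{cor}
Let $\sigma<1$. Then $\Gamma_s(x,\cdot)=-\Ds G_s(x,\cdot)$ in $\Bc$. If $f=0$ and all $g_k=0$, then the function \eqref{u} lies in $C^\infty(B)\cap C^s(B_r)\cap H^s(B_\rho)$ for $1<\rho<r$. It is the only distributional solution of $\Ds u=0$ in $B$ with $u=h$ in $\Bc$ whose restriction to $B$ is in $C^{m,0}(\overline B)$.
\end{cor}

Several of our ideas have precedents. Continuation in $s$ was used in \cite{DG} to prove the M\"obius covariance of $\Ds$; we apply it to the solution formulas themselves. For $s<1$, the link between the Poisson kernel and the boundary kernel is familiar from Martin theory, see \cite{H94,B99}. Subtracting Taylor polynomials from boundary data is a standard device in connection with maximum estimates of Agmon--Miranda type \cite{A60}. Although the formulas of Riesz are classical, we prove them in the appendix. Thus, apart from Poisson's formula for harmonic functions, we take no result on boundary value problems for granted.

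In Section \ref{prelim} we recall some standard facts and estimate Green potentials. Section \ref{kernels} contains the three identities. In Section \ref{solutions} we treat the boundary conditions and prove Theorems \ref{main} and \ref{rep} and Corollary \ref{cor}.

\subsection{Notations}

The ball of radius $r$ about the origin is $B_r$, and $\chi_U$ is the indicator function of $U$. As in \cite{AJS}, $C^{k,0}$ stands for $k$ continuous derivatives and $C^{k+\alpha}:=C^{k,\alpha}$ for $k\in\N_0$, $\alpha\in(0,1]$; on open sets, H\"older conditions are local. If $N=1$, then $d\theta$ is the counting measure on $\{\pm1\}$. The three integral terms in \eqref{u} are denoted, in order, by $\cG f$, $\cH h$, and $\cE g$, where $g=(g_0,\dots,g_m)$. Constants $C$ may change from line to line. A \emph{modulus} is a bounded nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0^+)=0$.

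\section{Preliminary results}\label{prelim}

\subsection{Traces and Poisson's formula}

For $v\in C^{m,0}(\overline B)$, Taylor's theorem in the variable $t$ gives
\begin{equation}\label{taylor}
v(\sqrt t\,\theta)=\sum_{k=0}^mD^kv(\theta)(1-t)^k+o((1-t)^m)\qquad\text{as }t\to1^-,\text{ uniformly in }\theta\in\partial B.
\end{equation}
Being Taylor coefficients, the traces satisfy $D^j(vw)=\sum_{k=0}^jD^kv\,D^{j-k}w$. Moreover, $D^k$ is the restriction to $\partial B$ of a differential operator of order $k$ with smooth coefficients.

The function $\zeta_x$ comes from Poisson's formula in $B_{\sqrt t}$: for every harmonic polynomial $H$,
\begin{equation}\label{poisson}
\frac1{\omega_N}\int_{\partial B}(\zeta_xH)(\sqrt t\,\theta)\,d\theta=\frac{H(x)}{t-|x|^2},\qquad |x|^2<t.
\end{equation}
For $x\in B$, $\theta\in\partial B$, and $t\in[1,2]$ we have $|x-\sqrt t\,\theta|\ge|x-\theta|\ge 1-|x|$. Hence
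\begin{equation}\label{zeta}
\big|\partial_x^\beta\partial_t^j[\zeta_x(\sqrt t\,\theta)]\big|\le C|x-\theta|^{-N-j-|\beta|}\qquad\text{and}\qquad\delta(x)\le2|x-\theta|.
\end{equation}

\subsection{Distributional solutions}

If $\phi$ is a Schwartz function, then $\Ds\phi$ is the inverse Fourier transform of $|\xi|^{2s}\widehat\phi$. It is smooth, and $(1+|x|)^{N+2\sigma}|\Ds\phi|$ is bounded by a Schwartz seminorm of $\phi$, see \cite[Section 2]{S07}. Therefore each $u\in\cL^1_\sigma$ defines a tempered distribution $\phi\mapsto\int u\,\Ds\phi$. We call $u$ a \emph{distributional solution} of $\Ds u=f$ in $B$ if this distribution agrees with $f$ in $B$.

If $\phi$ is integrable and compactly supported, differentiation of \eqref{frac} gives
\begin{equation}\label{outside}
\Ds\phi(x)=c\int_{\R^N}\frac{\phi(y)}{|x-y|^{N+2s}}\,dy\qquad\text{for }x\notin\supp\phi,
\end{equation}
with a constant $c=c(N,s)$ that is zero exactly when $s\in\N$. In particular,
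\begin{equation}\label{decay}
|\Ds\phi(x)|\le C(1+|x|)^{-N-2s}\qquad\text{for }\phi\in C_c^\infty(\R^N).
\end{equation}

The next lemma is standard and has nothing to do with the shape of the domain.

\begin{lemma}\label{interior}
Let $\alpha\in(0,1]$, $2s+\alpha\notin\N$, $f\in C^\alpha(B)$, and $u\in\cL^1_\sigma\cap C(B)$. Then $u$ is a distributional solution of $\Ds u=f$ in $B$ if and only if $u\in C^{2s+\alpha}(B)$ and the equation holds pointwise.
\end{lemma}

\begin{proof}
Let $U\subset\subset B$ be open and let $\eta\in C_c^\infty(B)$ equal $1$ in $U$.

Suppose that $u\in C^{2s+\alpha}(B)$ and $\sigma<1$. For both $\eta u$ and $(1-\eta)u$, the integral \eqref{frac} converges absolutely in $U$ and is of class $C^{2m,0}(U)$: in the first case differentiate the function, in the second the kernel. For $\phi\in C_c^\infty(U)$, Fubini's theorem and integration by parts give
\[
\int u\,\Ds\phi=\int(-\Delta)^\sigma u\,(-\Delta)^m\phi=\int\phi\,\Ds u.
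\]
This is also true if $\sigma=1$. So the two notions of solution agree in $C^{2s+\alpha}(B)$.

Now let $u$ be a distributional solution and let $T$ be the tempered distribution defined above. Take $\kappa\in C_c^\infty(\R^N)$ radial and equal to $1$ near $0$, and let $K$ be the Fourier multiplier with symbol $(1-\kappa(\xi))|\xi|^{-2s}$. This is a pseudodifferential operator of order $-2s$. Hence it maps compactly supported $C^\alpha$ functions into $C^{2s+\alpha}$, and away from the origin its kernel is smooth and rapidly decreasing with all derivatives \cite[Chapter VI, \S4 and \S5.3]{St93}. In the identity
\[
u=K(\eta f)+K(T-\eta f)+\check\kappa*u,
\]
the first term is therefore in $C^{2s+\alpha}$, and the other two are smooth in $U$.
\end{proof}

\subsection{Green potentials}

Rescaling $\tau$ in \eqref{green}, we find, for $x,y\in B$,
\begin{equation}\label{green2}
G_s(x,y)=k_{N,s}\,\delta(x)^s\delta(y)^s\int_0^1\tau^{s-1}Q^{-N/2}\,d\tau,\qquad Q:=|x-y|^2+\tau\delta(x)\delta(y).
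\end{equation}

\begin{lemma}\label{potential}
Let $f\in L^\infty(B)$. Then the integral $\cG f(x)$ converges absolutely, and $\delta^{1-\sigma}\cG f\in C^{m,0}(\overline B)$ vanishes on $\partial B$ together with its derivatives up to order $m$.
\end{lemma}

\begin{proof}
Since $\delta(y)\le\sqrt{\delta(x)\delta(y)}+2|x-y|$, we have $\tau\delta(y)\le3\sqrt Q$. Thus $Q$ is a quadratic polynomial in $x$ with bounded coefficients and $|\nabla_xQ|\le8\sqrt Q$. It follows that
\[
|\nabla_x^jQ^{-N/2}|\le CQ^{-\frac{N+j}2}\le C|x-y|^{\sigma-N}\big(\tau\delta(x)\delta(y)\big)^{-\frac{j+\sigma}2}.
\]
Let $|\beta|\le m$. When we apply $\partial_x^\beta$ to $\delta(x)^{m+1}Q^{-N/2}$ and $j$ derivatives fall on the second factor, the first contributes at most $C\delta(x)^{j+1}$. As $j+\sigma\le s$, we obtain
\[
\big|\partial_x^\beta\big[\delta(x)^{m+1}\delta(y)^s\tau^{s-1}Q^{-N/2}\big]\big|\le C\,\delta(x)^{1/2}\,\tau^{\frac s2-1}|x-y|^{\sigma-N}.
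\]
The bracket is smooth in $x\in B$ for every $(\tau,y)\in(0,1)\times B$, and the majorants, indexed by $x$, are uniformly integrable over $(0,1)\times B$. We may therefore differentiate under the integral sign, and $\partial^\beta(\delta^{1-\sigma}\cG f)$ is continuous in $B$ and bounded by $C\delta^{1/2}$.
\end{proof}

\section{The kernel identities}\label{kernels}

\begin{prop}\label{two}
For all $s>0$ and $\phi\in C_c^\infty(B)$,
\begin{align}
\int_BG_s(x,y)\,\Ds\phi(y)\,dy&=\phi(x)&&\text{for }x\in B,\label{I}\\
\int_B\Gamma_s(x,y)\,\Ds\phi(x)\,dx&=-\Ds\phi(y)&&\text{for }|y|>1.\label{II}
\end{align}
\end{prop}

\begin{proof}
For $0<s<\frac12$ these are the formulas of Riesz: they state, in weak form, that $G_s$ and $\Gamma_s$ are the Green function and the Poisson kernel of $B$. See \cite{R38,BGR61,B16}, or Appendix \ref{app} for a proof.

Fix $\phi$ and let $s$ vary in the half-plane $\operatorname{Re}s>0$. At each point, the Fourier integral defining $\Ds\phi$ is holomorphic in $s$, and it is bounded on $\R^N$ locally uniformly in $s$. The kernels \eqref{PK} and \eqref{green2} are holomorphic in $s$ as well. If $s$ stays in a compact subset of $\{\operatorname{Re}s>a\}$, $a>0$, then $\Gamma_s(\cdot,y)$ is uniformly bounded, and $|G_s(x,\cdot)|\le CG_a(x,\cdot)$, which is integrable by Lemma \ref{potential}. So both sides of \eqref{I} and \eqref{II} are holomorphic in $s$, and the identity theorem applies.
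\end{proof}

\begin{prop}\label{third}
For all $s>0$, $\phi\in C_c^\infty(B)$, $\theta\in\partial B$, and $0\le k\le m$,
\begin{equation}\label{III}
\int_BE_{k,s}(x,\theta)\,\Ds\phi(x)\,dx=0.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{zeta},
\begin{equation}\label{dom}
\delta(x)^s\big|\partial_t^j[\zeta_x(\sqrt t\,\theta)]\big|\le C|x-\theta|^{\sigma-N}\qquad\text{for }x\in B,\ t\in[1,2],\ j\le m,
\end{equation}
with $C=C(N,m)$. Let $\sigma<1$. For $y=\sqrt t\,\theta$ with $t>1$, identity \eqref{II} reads
\[
\frac1{\omega_N}\int_B\delta(x)^s\zeta_x(\sqrt t\,\theta)\,\Ds\phi(x)\,dx=-\frac{\pi}{2\sin(\pi s)}\,(t-1)^s\,t^{\frac N2-1}\,\big(\Ds\phi\big)(\sqrt t\,\theta).
\]
Differentiate $m-k$ times and let $t\to1^+$. The right-hand side tends to $0$, because $\Ds\phi$ is smooth and $m-k<s$. By \eqref{dom} and dominated convergence, this yields \eqref{III}. The case $\sigma=1$ follows by letting $\sigma\to1^-$ in \eqref{III} with $m$ fixed, again by \eqref{dom}.
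\end{proof}

\section{Explicit solutions and representation formulas}\label{solutions}

To prove Theorem \ref{main} it remains to find the boundary values of
\[
Vg(x):=\delta(x)^{1-\sigma}\cE g(x)=\frac{\delta(x)^{m+1}}{\omega_N}\sum_{j=0}^m\int_{\partial B}D^{m-j}\zeta_x(\theta)\,g_j(\theta)\,d\theta,\qquad x\in B.
\]

\begin{lemma}\label{boundary}
If $g_j\in C^{m-j,0}(\partial B)$ for $0\le j\le m$, then $Vg\in C^\infty(B)\cap C^{m,0}(\overline B)$ and $D^jVg=g_j$ for $0\le j\le m$.
\end{lemma}

\begin{proof}
Smoothness in $B$ is clear. We first show that
\begin{equation}\label{reproduce}
V(D^0p,\dots,D^mp)=p\qquad\text{for every polynomial $p$ of degree at most }2m.
\end{equation}
Such a polynomial is a sum of terms $(1-|x|^2)^kH(x)$, where $k\le m$ and $H$ is a harmonic polynomial \cite[Chapter IV, Theorem 2.1]{SW71}, so let $p$ be one such term. By \eqref{poisson}, for fixed $x\in B$ and $t$ near $1$,
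\[
\frac1{\omega_N}\int_{\partial B}(\zeta_xp)(\sqrt t\,\theta)\,d\theta=\frac{(1-t)^kH(x)}{\delta(x)-(1-t)}=H(x)\sum_{i=0}^\infty\frac{(1-t)^{k+i}}{\delta(x)^{i+1}}.
\]
Comparing the coefficients of $(1-t)^m$ gives \eqref{reproduce}.

Now extend each $g_k$ to $\R^N\setminus\{0\}$ as a homogeneous function of degree $0$. For $z\in\partial B$, let $p_{k,z}$ be the Taylor polynomial of $g_k$ at $z$ of degree $m-k$, and put
\[
p_z(x):=\sum_{k=0}^m(1-|x|^2)^kp_{k,z}(x).
\]
This polynomial has degree at most $2m$, and its coefficients are continuous in $z$. Since $D^ig_k=0$ for $i\ge1$, we have $g_j-D^jp_z=\sum_{k=0}^jD^{j-k}(g_k-p_{k,z})$. Hence, by Taylor's theorem,
\begin{equation}\label{remainder}
|g_j(\theta)-D^jp_z(\theta)|\le|\theta-z|^{m-j}\mu(|\theta-z|)\qquad\text{for }\theta,z\in\partial B,
\end{equation}
with a modulus $\mu$ independent of $z$. On the other hand, \eqref{zeta} gives, for $|\beta|\le m$,
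\[
\big|\partial_x^\beta[\delta(x)^{m+1}D^{m-j}\zeta_x(\theta)]\big|\le C\,\delta(x)\,|x-\theta|^{-N-(m-j)}.
\]
By \eqref{reproduce}, $Vg-p_z$ is the image under $V$ of the data $g_j-D^jp_z$. At $x=\rho z$, $0<\rho<1$, we have $|\theta-z|\le2|x-\theta|$, and so
\[
|\partial^\beta Vg(x)-\partial^\beta p_z(x)|\le C\int_{\partial B}\frac{\delta(x)}{|x-\theta|^N}\,\mu(|\theta-z|)\,d\theta.
\]
The kernel on the right has mass $\omega_N$, so the integral is at most $\omega_N\mu(\eps)+C\eps^{-N}\delta(x)$ for every $\eps>0$. Therefore $\partial^\beta Vg(\rho z)\to(\partial^\beta p_z)(z)$ as $\rho\to1^-$, uniformly in $z$. This shows that $Vg\in C^{m,0}(\overline B)$ and $D^jVg(z)=D^jp_z(z)$, which equals $g_j(z)$ by \eqref{remainder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $h\in\cL^1_\sigma$ vanishes in $B_r$, formula \eqref{PK} shows that
\begin{equation}\label{Phi}
\cH h=\delta^s\Phi\quad\text{in }B_r\qquad\text{with }\Phi\in C^\infty(B_r).
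\end{equation}
Thus $\delta^{1-\sigma}u=\delta^{1-\sigma}\cG f+\delta^{m+1}\Phi+Vg$ in $B$. By Lemmas \ref{potential} and \ref{boundary}, this function belongs to $C^{m,0}(\overline B)$ and has the traces $g_0,\dots,g_m$. In particular, $u\in\cL^1_\sigma\cap C(B)$. Clearly $u=h$ in $\Bc$.

Let $\phi\in C_c^\infty(B)$. Fubini's theorem applies to each term of \eqref{u}, by Lemma \ref{potential}, \eqref{Phi} for $|h|$, and \eqref{dom}. Since $G_s$ is symmetric, \eqref{I}, \eqref{II}, and \eqref{III} give
\[
\int_{\R^N}u\,\Ds\phi=\int_Bf\phi-\int_{\Bc}h\,\Ds\phi+0+\int_{\Bc}h\,\Ds\phi=\int_Bf\phi.
\]
By Lemma \ref{interior}, $u\in C^{2s+\alpha}(B)$ and $\Ds u=f$ pointwise in $B$.
\end{proof}

We turn to uniqueness.

\begin{lemma}\label{unique}
Let $w\in C(B)$, extended by zero to $\R^N$, satisfy $w(x)=o(\delta(x)^{s-1})$ as $|x|\to1^-$. If $w$ is a distributional solution of $\Ds w=0$ in $B$, then $w\equiv0$.
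\end{lemma}

\begin{proof}
With $d(z):=1-|z|$, we have $|w|\le d^{s-1}\mu(d)$ in $B$ for some modulus $\mu$. Let $\eta\in C_c^\infty(B)$ be radial with integral $1$, and set $\eta_\eps:=\eps^{-N}\eta(\cdot/\eps)$ and $R:=1+\eps$. Then $w*\eta_\eps\in C_c^\infty(B_R)$. The function $\psi_\eps:=\Ds(w*\eta_\eps)=w*\Ds\eta_\eps$ vanishes in $B_{1-\eps}$ by assumption, and $|\Ds\eta_\eps(y)|\le C(\eps+|y|)^{-N-2s}$ by \eqref{decay}. If $|y|\ge1-\eps$ and $z\in B$, then $\eps+|y-z|\ge d(z)$. Hence
\begin{align*}
\int_{|y|\ge1-\eps}|\psi_\eps(y)|\,dy&\le C\int_B\int_{\R^N}\frac{|w(z)|\,dy\,dz}{(\eps+d(z)+|y-z|)^{N+2s}}\le C\int_B\frac{|w(z)|\,dz}{(\eps+d(z))^{2s}}\\
&\le C\eps^{-s}\int_0^\infty\frac{t^{s-1}\mu(\eps t)}{(1+t)^{2s}}\,dt=o(\eps^{-s}),
\end{align*}
by dominated convergence. Fix $x\in B$. For small $\eps$ and $1-\eps\le|y|<R$, formula \eqref{green2} gives $G_s(x/R,y/R)\le C\eps^s$. Rescaling \eqref{I} to $B_R$, we conclude that
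\[
w(x)=\lim_{\eps\to0}w*\eta_\eps(x)=\lim_{\eps\to0}R^{2s-N}\int_{B_R}G_s\Big(\frac xR,\frac yR\Big)\psi_\eps(y)\,dy=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
The data $f$, $h$, $g_k$ satisfy the hypotheses of Theorem \ref{main}. Let $w$ be the difference between $u$ and the solution given by that theorem. Then $w=0$ in $\Bc$ and, by Lemma \ref{interior}, $w$ is a distributional solution of $\Ds w=0$ in $B$. Moreover, $\delta^{1-\sigma}w\in C^{m,0}(\overline B)$ has zero traces up to order $m$, so it is $o(\delta^m)$ by \eqref{taylor}. Lemma \ref{unique} gives $w=0$ in $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{rep}, applied to any $u\in C_c^\infty(\Bc)$, gives $\cH u=-\cG(\Ds u)$ in $B$. By \eqref{outside}, this means that, for $|y|>1$,
\[
\Gamma_s(x,y)=-c\int_B\frac{G_s(x,z)}{|y-z|^{N+2s}}\,dz=-\Ds[G_s(x,\cdot)](y).
\]
The regularity of the solution follows from \eqref{Phi}, since $\delta^s\in C^s(\R^N)\cap H^s(\R^N)$. Indeed, the Fourier transform of $\delta^s$ is $O(|\xi|^{-s-(N+1)/2})$, see \cite[Chapter IV, Theorem 4.15]{SW71}.

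Let $w$ be the difference of two solutions in the stated class. By \eqref{taylor} and Lemma \ref{unique}, it suffices to show that $D^jw\equiv0$ for $j\le m$. Otherwise take the least $j$ for which this fails, and $z\in\partial B$ with $D^jw(z)\ne0$. Let $P:=\{x:x\cdot z<0\}$. By \eqref{taylor}, the functions $\eps^{-j}w(z+\eps x)$ are bounded by $C|x|^j$ and converge a.e., as $\eps\to0^+$, to a nonzero multiple of $(x\cdot z)^j\chi_P(x)$. Choose $\phi\in C_c^\infty(P)$ with $\phi\ge0$, $\phi\not\equiv0$. The equation for $w$ and \eqref{decay} give, in the limit, $\int_P(x\cdot z)^j\Ds\phi\,dx=0$. The same integral over $\R^N$ vanishes, because $|\xi|^{2s}\widehat\phi=o(|\xi|^j)$ at $0$. So the integral over $\R^N\setminus P$ vanishes too. This is impossible, since $\Ds\phi$ has a strict sign there by \eqref{outside}.
\end{proof}

\appendix
\section{The formulas of Riesz}\label{app}

We prove \eqref{I} and \eqref{II} for $0<s<\frac12$ by reducing them to Abel's equation. This method goes back to Copson \cite{C47}; for its use with Riesz potentials on balls, see Rubin \cite{Ru96}. Below, $t_+^\gamma$ means $0$ if $t\le0$, and we use twice that
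\begin{equation}\label{beta}
\int_a^b(t-a)^{s-1}(b-t)^{-s}\,dt=\int_a^b(t-a)^{-s}(b-t)^{s-1}\,dt=\frac\pi{\sin(\pi s)}\qquad\text{for }a<b.
\end{equation}

Let $\phi\in C_c^\infty(B)$ and $\psi:=\Ds\phi$. Since $2s<N$, we have $\phi=F*\psi$, where
\[
F(x)=\frac{\Gamma(\frac N2-s)}{4^s\pi^{N/2}\Gamma(s)}|x|^{2s-N}=k_{N,s}|x|^{2s-N}\int_0^\infty\frac{\tau^{s-1}}{(1+\tau)^{N/2}}\,d\tau
\]
is the kernel with symbol $|\xi|^{-2s}$. Let $x=\sqrt a\,\theta$ with $a>0$, $\theta\in\partial B$, and let $y\ne x$. In $F(x-y)$ and in \eqref{green}, substitute
\[
\tau=\frac{(t-a)(t-|y|^2)}{t|x-y|^2},\qquad t>\max\{a,|y|^2\}.
\]
With $q:=\sqrt a\,y/t\in B$, we have $|x-y|^2(1+\tau)=t|q-\theta|^2$ and $|x-y|^2d\tau=(1-|q|^2)\,dt$. If $x,y\in B$, the upper limit in \eqref{green} corresponds to $t=1$; otherwise $G_s(x,y)=0$ and only values $t>1$ occur. In both cases,
\begin{equation}\label{FG}
F(x-y)-G_s(x,y)=k_{N,s}\int_1^\infty t^{1-s-\frac N2}(t-a)_+^{s-1}(t-|y|^2)_+^{s-1}\frac{1-|q|^2}{|q-\theta|^N}\,dt.
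\end{equation}

Let $H$ be a homogeneous harmonic polynomial of degree $\ell$, and set
\[
\Psi(\tau):=\frac{\tau^{\frac N2-1}}2\int_{\partial B}(H\psi)(\sqrt\tau\,\theta)\,d\theta,\qquad A(t):=\int_0^t(t-\tau)^{s-1}\Psi(\tau)\,d\tau=\int_{\R^N}(t-|y|^2)_+^{s-1}H\psi\,dy.
\]
Both functions are continuous on $(0,\infty)$. By \eqref{decay}, $A(t)=O(t^{\frac\ell2+s-1})$ at infinity, so $b(t):=t^{1-s-\frac N2-\ell}A(t)=O(t^{-1/2})$. Integrate \eqref{FG} against $H(\theta)\psi(y)\,d\theta\,dy$. Fubini's theorem applies because the integrand in \eqref{FG} is nonnegative and $F*|\psi|$ is bounded. By Poisson's formula, the integral in $\theta$ is $\omega_NH(q)=\omega_Na^{\ell/2}t^{-\ell}H(y)$. Thus
\begin{equation}\label{abel}
\int_{\partial B}(\phi-\cG\psi)(\sqrt a\,\theta)H(\theta)\,d\theta=\omega_Nk_{N,s}\,a^{\ell/2}\int_1^\infty(t-a)_+^{s-1}b(t)\,dt\qquad\text{for all }a>0.
\end{equation}
For $a\ge1$ the left-hand side vanishes, and hence so does the last integral. Integrate the latter against $(a-a_1)_+^{-s}-(a-a_2)_+^{-s}$, where $1\le a_1<a_2$. This function of $a$ is integrable, and $\int_a^\infty(t-a)^{s-1}|b(t)|\,dt$ is bounded for $a\ge1$ because $s<\frac12$. Fubini's theorem and \eqref{beta} then give $\int_{a_1}^{a_2}b\,dt=0$. Therefore
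\[
A=0\quad\text{on }[1,\infty),
\]
and \eqref{abel} vanishes for every $a>0$. As spherical harmonics are complete in $L^2(\partial B)$, this proves \eqref{I}.

Next, let $\lambda>1$. By \eqref{beta} and the vanishing of $A$,
\[
\frac\pi{\sin(\pi s)}\int_0^\lambda\Psi(\tau)\,d\tau=\int_0^\lambda(\lambda-t)^{-s}A(t)\,dt=\int_0^1(\lambda-t)^{-s}A(t)\,dt.
\]
Differentiate in $\lambda$ and use that $\partial_t\big(\frac{t-a}{\lambda-t}\big)^s=s(\lambda-a)(t-a)^{s-1}(\lambda-t)^{-s-1}$. This gives
\[
\frac\pi{\sin(\pi s)}\Psi(\lambda)=-s\int_0^1(\lambda-t)^{-s-1}A(t)\,dt=-\int_B\frac{\delta(x)^s}{(\lambda-1)^s}\,\frac{H(x)}{\lambda-|x|^2}\,\psi(x)\,dx.
\]
After inserting \eqref{poisson} with $t=\lambda$, we arrive at
\[
\int_{\partial B}\Big(\psi(\sqrt\lambda\,\theta)+\int_B\Gamma_s(x,\sqrt\lambda\,\theta)\psi(x)\,dx\Big)H(\theta)\,d\theta=0,
\]
and \eqref{II} follows, again by completeness. \qed

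\end{document}
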